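\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Leb}{{\mathscr L}}
\newcommand{\ind}{{\bf 1}}
\renewcommand{\div}{{\rm div}\,}
\newcommand{\D}{\mathcal{D}}
\newcommand{\loc}{{\rm loc}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propos}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Flows and singular integrals without maximal functions]{Lagrangian flows and singular integrals:\\ a proof without maximal functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Bouchut--Crippa estimate for flows of vector fields whose derivatives are singular integrals of $L^1$ functions, and we deduce uniqueness, stability, compactness and existence of the flow. Maximal functions, weak type inequalities and the Calder\'on--Zygmund decomposition are replaced by an identity for mollifiers and Plancherel's theorem. The proof needs only H\"ormander's condition on the regularity of the kernels, and no higher integrability of the vector field.
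\end{abstract}

\maketitle

\section{Introduction}

\subsection{Flows of non smooth vector fields}

Consider the ordinary differential equation
\begin{equation}\label{e:ode}
\partial_s X(s,x)=b\big(s,X(s,x)\big),\qquad X(0,x)=x,
\end{equation}
for a vector field $b:(0,T)\times\R^N\to\R^N$ which is not Lipschitz. A regular Lagrangian flow selects a solution of \eqref{e:ode} for almost every $x$, in such a way that the image of Lebesgue measure under $X(s,\cdot)$ has bounded density. Under bounds on the divergence, such a flow exists and is unique for Sobolev vector fields, by DiPerna and Lions \cite{DL}, and for $BV$ vector fields, by Ambrosio \cite{A}.

Bouchut and Crippa \cite{BC} obtained the same conclusion when
\begin{equation}\label{e:class}
Db=K*g,\qquad g\in L^1,
\end{equation}
where $K$ is a singular kernel and finite sums are allowed. The model case is the velocity of a planar incompressible fluid with integrable vorticity. Their main result \cite[Proposition 5.9]{BC} bounds the distance in measure between two flows in terms of the $L^1$ distance between the vector fields. The purpose of this note is to give an elementary proof of it (Theorem~\ref{t:main}).

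\subsection{Quantitative estimates: the known proofs}

The method goes back to Crippa and De Lellis \cite{CDL}. If $X$ and $\bar X$ are two flows of $b$, then, localizations aside,
\begin{equation}\label{e:log}
\frac{d}{ds}\int\log\Big(1+\frac{|X-\bar X|}{\delta}\Big)\,dx\leq\int\frac{|b(X)-b(\bar X)|}{\delta+|X-\bar X|}\,dx .
\end{equation}
Hence $X=\bar X$ if the time integral of the right-hand side is $o(\log(1/\delta))$ as $\delta\to0$. For $b\in W^{1,p}$ with $p>1$, it is shown to be bounded in \cite{CDL} by means of the maximal function of $Db$. Jabin \cite{J} reached $W^{1,1}$ by using equi-integrability together with the convolution of $|Db|$ with $|z|^{1-N}(\delta+|z|)^{-1}$, a kernel whose local mass is of order $\log(1/\delta)$; see also \cite{ChJ}.

Under \eqref{e:class} the distribution $Db$ need not be a measure, so $|Db|$ is not available. The proof in \cite{BC} bounds difference quotients by a smooth maximal function of $K*g$, taken over all scales and over a family of kernels indexed by directions. It then shows that this maximal function is in weak $L^1$. This step uses the Hardy--Littlewood theorem, a comparison with maximal truncations of $K$, and a Calder\'on--Zygmund decomposition for sublinear operators. Finally, an interpolation between weak $L^1$ and $L^p$ produces the logarithm. The later developments that we know of \cite{BBC,CNSS,Ng} also rest on weak type bounds for such maximal operators.

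\subsection{Integrating over the scales: outline of the proof}

Since a logarithm is lost in the end, we can afford to replace the supremum over the scales by an integral over the scales. Let $\rho$ be an \emph{even} mollifier and let $\psi^j(x)=x_j\rho(x)$. Differentiating $\rho_\eps*\rho_\eps*b$ in $\eps$ leads to
\begin{equation}\label{e:introrep}
b=\rho*\rho*b+2\int_0^1\rho_\eps*Q_\eps b\,d\eps,\qquad Q_\eps b=\sum_{j}\psi^j_\eps*\partial_jb .
\end{equation}
A function of the form $\rho_\eps*w$ contributes at most $C\|w\|_{L^1}/(\eps+\delta)$ to the right-hand side of \eqref{e:log}, because $\rho$ is Lipschitz with compact support. So we only have to estimate
\begin{equation}\label{e:introint}
\int_0^1\|Q_\eps b\|_{L^1}\,\frac{d\eps}{\eps+\delta}.
\end{equation}

The point is that $\psi^j$ has zero mean. For this reason $K*\psi^j_\eps$ is bounded in $L^1$ uniformly in $\eps$, whereas $K*\rho_\eps$ is in general not integrable. By Young's inequality, \eqref{e:introint} is then at most of order $\|g\|_{L^1}\log(1/\delta)$. By Plancherel's theorem it is also, locally, at most of order $\|g\|_{L^2}\sqrt{\log(1/\delta)}$. An integrable $g$ is the sum of a small $L^1$ function and an $L^2$ function, so \eqref{e:introint} is $o(\log(1/\delta))$.

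\subsection{Consequences, related work and limitations}

We recover the estimate of \cite{BC} with constants depending on the same data. Two of its hypotheses turn out to be superfluous. We do not assume $b\in L^p_\loc$ for some $p>1$, and the pointwise bounds on $K$ and $\nabla K$ are replaced by H\"ormander's condition. The proof also applies to vector fields whose second differences are $o(|h|)$ in $L^1_\loc$ (Remark~\ref{r:zygmund}).

The logarithmic functional and the bound on large trajectories are taken from \cite{CDL}. The splitting of $g$ and the final choice of the parameters follow \cite{J,BC}. Formula \eqref{e:introrep} is a version of Calder\'on's reproducing formula \cite{Cal}. Lemma~\ref{l:scale} consists of two classical computations, the action of a singular integral on an atom and the $L^2$ bound for a square function (see \cite{St}).

What we add is the observation that these facts suffice, through Proposition~\ref{p:quot}. Its closest precursor is the kernel bound of \cite{J,ChJ}, in which we replace $|Db|$ at scale $\eps$ by $|Q_\eps b|$. It is also an integral analogue of Zygmund's theorem \cite{Z} that continuous functions with second differences uniformly $o(|h|)$ have first differences $o(|h|\log(1/|h|))$. For the continuity equation, sums over scales that lose a fractional power of a logarithm appear in Bresch and Jabin \cite{BJ} and in Ben Belgacem and Jabin \cite{BBJ}. Other Eulerian uses of square functions can be found in \cite{MS,BCDJ,DF}.

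The simplification has a cost in the size of the constants: the $L^2$ part of $g$ contributes $O(\sqrt{\log(1/\delta)})$, where the maximal theorem gives $O(1)$. This does not affect the statement of the main estimate, but we do not recover the rates of \cite{CDL} for $p>1$. Like \cite{BC}, we do not reach $BV$ vector fields, for which we refer to \cite{A,Ng}.

\subsection{Organization of the paper}

Section~\ref{s:back} fixes the definitions. Section~\ref{s:canc} estimates \eqref{e:introint}, and Section~\ref{s:quot} relates it to difference quotients. The main estimate is proved in Section~\ref{s:main}, and the well-posedness of the flow in Section~\ref{s:cons}. No result of the papers cited above is used in the proofs.

\subsection{Notation and constants}

We write $B_R$ for the open ball of radius $R$ about the origin, $\Omega_R=(0,T)\times B_R$, and $|E|$ for the Lebesgue measure of $E$. Convolutions and Fourier transforms act in the space variable, with $\widehat f(\xi)=\int f(x)e^{-2\pi i x\cdot\xi}dx$. We fix an even nonnegative $\rho\in C_c^\infty(B_1)$ with $\int\rho=1$, and set
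$$
\psi^j(x)=x_j\rho(x),\qquad H=\ind_{B_1},\qquad \ell(\delta)=\int_0^1\frac{d\eps}{\eps+\delta}=\log\Big(1+\frac1\delta\Big).
$$
We put $\rho_\eps(x)=\eps^{-N}\rho(x/\eps)$, and likewise for $\psi^j_\eps$ and $H_\eps$. The letter $C$ without subscripts stands for constants depending only on $N$ and $\rho$.

\section{Preliminary material}\label{s:back}

\subsection{Singular integrals}

\begin{definition}[Singular kernel]\label{d:ker}
A \emph{singular kernel} is a tempered distribution $K$ on $\R^N$ which is a locally integrable function on $\R^N\setminus\{0\}$ and satisfies
$$
\|K\|:=\|\widehat K\|_{L^\infty}+\sup_{y\neq0}\int_{|x|>2|y|}|K(x-y)-K(x)|\,dx<\infty .
$$
For $g\in L^1(\R^N)$, we denote by $K*g$ the tempered distribution with Fourier transform $\widehat K\widehat g$.
\end{definition}

The kernels ``of fundamental type'' in \cite{BC} are singular kernels that are $C^1$ away from the origin, with $|K(x)|\leq C_0|x|^{-N}$ and $|\nabla K(x)|\leq C_1|x|^{-N-1}$. Their size is measured there by $C_0+C_1+\|\widehat K\|_{L^\infty}$. This quantity controls $\|K\|$, since $|K(x-y)-K(x)|\leq2^{N+1}C_1|y||x|^{-N-1}$ for $|x|>2|y|$.

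\subsection{Equi-integrability}

We say that a family of functions in $L^1((0,T)\times\R^N)$ has \emph{modulus of equi-integrability} $\theta\mapsto C_\theta$ if, for every $\theta>0$, each of its members can be written as
\begin{equation}\label{e:split}
g=g^1+g^2,\qquad\|g^1\|_{L^1((0,T)\times\R^N)}\leq\theta,\qquad\|g^2\|_{L^2((0,T)\times\R^N)}\leq C_\theta .
\end{equation}
Every bounded equi-integrable family, and in particular every finite family, has such a modulus. Indeed, take $g^1=g\ind_{\{|g|>M\}}$. Since $|\{|g|>M\}|\leq\|g\|_{L^1}/M$, the norm $\|g^1\|_{L^1}$ is uniformly small for large $M$, while $\|g^2\|_{L^2}^2\leq M\|g\|_{L^1}$.

\section{Cancellations at a single scale}\label{s:canc}

In this section $K$ is a singular kernel and $\psi$ is one of the functions $\psi^j$. It is odd, so $\int\psi=0$.

\begin{lemma}\label{l:scale}
For $g\in L^1(\R^N)$ and $\eps>0$,
\begin{equation}\label{e:L1}
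\|\psi_\eps*(K*g)\|_{L^1}\leq C\|K\|\,\|g\|_{L^1}.
\end{equation}
For $g\in L^1\cap L^2(\R^N)$,
\begin{equation}\label{e:L2}
\int_0^\infty\|\psi_\eps*(K*g)\|_{L^2}^2\,\frac{d\eps}{\eps}\leq C\|K\|^2\|g\|_{L^2}^2 .
\end{equation}
\end{lemma}

\begin{proof}
Consider the smooth function $k=K*\psi_\eps$. By the Cauchy--Schwarz inequality and Plancherel's theorem,
$$
\int_{|x|\leq2\eps}|k|\,dx\leq|B_{2\eps}|^{1/2}\|\widehat K\|_{L^\infty}\|\psi_\eps\|_{L^2}\leq C\|K\| .
$$
For almost every $x$ with $|x|>2\eps$, the zero mean of $\psi$ gives
$$
k(x)=\int_{|y|<\eps}\big(K(x-y)-K(x)\big)\psi_\eps(y)\,dy,
$$
so that $\int_{|x|>2\eps}|k|\,dx\leq\|K\|\,\|\psi\|_{L^1}$. Thus $\|k\|_{L^1}\leq C\|K\|$. Both $\psi_\eps*(K*g)$ and $k*g$ have Fourier transform $\widehat\psi(\eps\xi)\widehat K(\xi)\widehat g(\xi)$, and \eqref{e:L1} follows from Young's inequality.

Since $\widehat\psi$ is a Schwartz function vanishing at the origin, we have $|\widehat\psi(\xi)|\leq C\min\{|\xi|,|\xi|^{-1}\}$. Hence $\int_0^\infty|\widehat\psi(\eps\xi)|^2\,d\eps/\eps\leq C$ for all $\xi$, and \eqref{e:L2} follows from Plancherel's theorem.
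\end{proof}

\begin{propos}[Integral over the scales]\label{p:sum}
Let $g\in L^1((0,T)\times\R^N)$ be decomposed as in \eqref{e:split}. For all $R,\delta>0$,
$$
\int_0^1\|\psi_\eps*(K*g)\|_{L^1(\Omega_R)}\,\frac{d\eps}{\eps+\delta}\leq C\|K\|\Big(\theta\,\ell(\delta)+C_\theta\sqrt{|\Omega_R|\,\ell(\delta)}\Big).
$$
\end{propos}

\begin{proof}
For $g^1$, integrate \eqref{e:L1} with respect to $ds\,d\eps/(\eps+\delta)$. For $g^2$, use the Cauchy--Schwarz inequality for the measure $ds\,dx\,d\eps/(\eps+\delta)$ on $\Omega_R\times(0,1)$, whose mass is $|\Omega_R|\,\ell(\delta)$. Then bound $1/(\eps+\delta)$ by $1/\eps$ and integrate \eqref{e:L2} in time.
\end{proof}

\section{A pointwise bound for difference quotients}\label{s:quot}

For a scalar or vector valued $u\in L^1_\loc(\R^N)$, we define the smooth functions
$$
Q_\eps u=\sum_{j=1}^N\psi^j_\eps*\partial_ju,\qquad\eps>0 .
$$

\begin{propos}[Difference quotients]\label{p:quot}
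Let $u\in L^1_\loc(\R^N)$ and $\delta>0$, and define $U:\R^N\to[0,\infty]$ by
\begin{equation}\label{e:U}
U=H*|\rho*u|+\int_0^1H_\eps*|Q_\eps u|\,\frac{d\eps}{\eps+\delta}.
\end{equation}
Then, for all $x,y$ outside a negligible subset of $\R^N$,
\begin{equation}\label{e:quot}
\frac{|u(x)-u(y)|}{\delta+|x-y|}\leq C\big(U(x)+U(y)\big).
\end{equation}
\end{propos}

\begin{proof}
The function $\rho$ is bounded, Lipschitz, and zero outside $B_1$. Therefore
$$
|\rho_\eps(x-z)-\rho_\eps(y-z)|\leq C\min\Big\{1,\frac{|x-y|}{\eps}\Big\}\big(H_\eps(x-z)+H_\eps(y-z)\big).
$$
The minimum is at most $(\delta+|x-y|)/(\delta+\eps)$. Multiplying by $|w(z)|$ and integrating, we get for every $w\in L^1_\loc(\R^N)$
\begin{equation}\label{e:one}
\frac{|\rho_\eps*w(x)-\rho_\eps*w(y)|}{\delta+|x-y|}\leq C\,\frac{H_\eps*|w|(x)+H_\eps*|w|(y)}{\eps+\delta}.
\end{equation}

Direct differentiation gives $\partial_\eps\rho_\eps=-\sum_j\partial_j(\psi^j_\eps)$, whence $\partial_\eps(\rho_\eps*\rho_\eps*u)=-2\rho_\eps*Q_\eps u$. For $0<a<1$ we thus have, at every point,
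$$
\rho_a*\rho_a*u=\rho*(\rho*u)+2\int_a^1\rho_\eps*Q_\eps u\,d\eps .
$$
Apply \eqref{e:one} to the first term with $\eps=1$ and $w=\rho*u$, and under the integral with $w=Q_\eps u$. This proves \eqref{e:quot} with $\rho_a*\rho_a*u$ in place of $u$ on the left. As $a\to0$ these functions converge to $u$ in $L^1_\loc$, hence almost everywhere along a sequence.
\end{proof}

\section{Regular Lagrangian flow: the main estimate}\label{s:main}

We work with Borel vector fields $b:(0,T)\times\R^N\to\R^N$ under the growth condition of \cite{BC}.
\begin{itemize}
\item[(R1)] We have $b/(1+|x|)=\tilde b_1+\tilde b_2$, where
$$
[b]:=\|\tilde b_1\|_{L^1((0,T);L^1(\R^N))}+\|\tilde b_2\|_{L^1((0,T);L^\infty(\R^N))}<\infty .
$$
\end{itemize}
Here $[b]$ refers to a chosen decomposition. Note that
\begin{equation}\label{e:bL1}
\|b\|_{L^1(\Omega_R)}\leq(1+R)(1+|B_R|)\,[b].
\end{equation}

\begin{definition}[Regular Lagrangian flow]\label{d:rlf}
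A Borel map $X:[t,T]\times\R^N\to\R^N$ is a \emph{regular Lagrangian flow} of $b$, starting at time $t\in[0,T)$ and with \emph{compression constant} $L$, if:
\begin{itemize}
\item[(i)] for almost every $x$, the curve $X(\cdot,x)$ is absolutely continuous, $X(t,x)=x$, and $\partial_sX(s,x)=b(s,X(s,x))$ for almost every $s$;
\item[(ii)] $X(s,\cdot)_\#\Leb^N\leq L\Leb^N$ for every $s\in[t,T]$, where $\Leb^N$ is Lebesgue measure.
\end{itemize}
\end{definition}

The definition in \cite{BC} is phrased in renormalized form. We check in Remark~\ref{r:renorm} that the two are equivalent.

\begin{lemma}[Large trajectories]\label{l:large}
Let $b$ satisfy {\rm(R1)}, let $X$ be as in Definition~\ref{d:rlf}, and set $G_\lambda=\{x:\sup_s|X(s,x)|<\lambda\}$. For $\lambda>r>0$,
$$
|B_r\setminus G_\lambda|\,\log\frac{1+\lambda}{1+r}\leq(L+|B_r|)\,[b].
$$
\end{lemma}

\begin{proof}
By (R1) and (ii),
\begin{equation}\label{e:F}
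\int_{B_r}F\,dx\leq(L+|B_r|)\,[b],\qquad\text{where }F(x)=\int_t^T\frac{|b(s,X(s,x))|}{1+|X(s,x)|}\,ds .
\end{equation}
By (i), for almost every $x$,
\begin{equation}\label{e:growth}
\sup_s\,\log(1+|X(s,x)|)\leq\log(1+|x|)+F(x).
\end{equation}
The claim follows from Chebyshev's inequality.
\end{proof}

Our regularity assumption is the following.
\begin{itemize}
\item[(R2)] There are singular kernels $K^i_{jk}$ and functions $g^i_{jk}\in L^1((0,T)\times\R^N)$ such that, for $i,j=1,\dots,N$ and almost every $s$,
$$
\partial_jb^i(s,\cdot)=\sum_{k=1}^mK^i_{jk}*g^i_{jk}(s,\cdot)\qquad\text{in }\D'(\R^N).
$$
\end{itemize}
It is equivalent to ask for these identities in $\D'((0,T)\times\R^N)$. We set $\kappa=\sum_{i,j,k}\|K^i_{jk}\|$.

\begin{theorem}[Main estimate]\label{t:main}
Let $b$ satisfy {\rm(R1)} and {\rm(R2)}, and let $\bar b$ satisfy {\rm(R1)}. Let $X$, $\bar X$ be regular Lagrangian flows of $b$, $\bar b$, starting at the same time $t$, with compression constants $L$, $\bar L$. Given $\gamma,r,\eta>0$, there are $\lambda>0$ and $C_{\gamma,r,\eta}>0$ such that
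\begin{equation}\label{e:main}
\Big|\Big\{x\in B_r:\sup_{t\leq s\leq T}|X(s,x)-\bar X(s,x)|>\gamma\Big\}\Big|\leq C_{\gamma,r,\eta}\,\|b-\bar b\|_{L^1(\Omega_\lambda)}+\eta .
\end{equation}
Apart from $N,T,\gamma,r,\eta$, the two constants depend only on a modulus of equi-integrability of the $g^i_{jk}$ and on upper bounds for $\kappa$, $[b]$, $[\bar b]$, $L$ and $\bar L$.
\end{theorem}

\begin{proof}
By Lemma~\ref{l:large} we can fix $\lambda>r$ so that $|B_r\setminus E|\leq\eta/2$, where $E$ is the set of $x\in B_r$ for which both $X(\cdot,x)$ and $\bar X(\cdot,x)$ stay in $B_\lambda$. Let $\theta,\delta>0$, and let $U(s,\cdot)$ be the function \eqref{e:U} associated with $u=b(s,\cdot)$.

\medskip

{\sc Step 1. The integral of $U$.} The kernel $H_\eps$ has mass $|B_1|$ and vanishes outside $B_1$ for $\eps\leq1$, so
\begin{equation}\label{e:UQ}
\|U\|_{L^1(\Omega_\lambda)}\leq C\|b\|_{L^1(\Omega_{\lambda+2})}+C\int_0^1\|Q_\eps b\|_{L^1(\Omega_{\lambda+1})}\,\frac{d\eps}{\eps+\delta}.
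\end{equation}
By (R2) we have $Q_\eps b^i=\sum_{j,k}\psi^j_\eps*(K^i_{jk}*g^i_{jk})$. Proposition~\ref{p:sum} gives
\begin{equation}\label{e:Ubound}
\|U\|_{L^1(\Omega_\lambda)}\leq C\Big(\|b\|_{L^1(\Omega_{\lambda+2})}+\kappa\,\theta\,\ell(\delta)+\kappa\,C_\theta\sqrt{|\Omega_{\lambda+1}|\,\ell(\delta)}\Big).
\end{equation}

\medskip

{\sc Step 2. The logarithmic functional.} Put $D(x)=\sup_s|X(s,x)-\bar X(s,x)|$. Differentiating $\log(1+|X-\bar X|/\delta)$ in $s$, we find for almost every $x$
$$
\log\Big(1+\frac{D(x)}{\delta}\Big)\leq\int_t^T\bigg(\frac{|b(s,\bar X)-\bar b(s,\bar X)|}{\delta}+\frac{|b(s,X)-b(s,\bar X)|}{\delta+|X-\bar X|}\bigg)ds .
$$
By (ii), negligible sets have negligible preimages under $X(s,\cdot)$ and $\bar X(s,\cdot)$. Proposition~\ref{p:quot} therefore bounds the last quotient almost everywhere by $C(U(s,X)+U(s,\bar X))$. We integrate over $E$ and use (ii) again:
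$$
\int_E\log\Big(1+\frac{D}{\delta}\Big)dx\leq\frac{\bar L}{\delta}\|b-\bar b\|_{L^1(\Omega_\lambda)}+C(L+\bar L)\|U\|_{L^1(\Omega_\lambda)} .
$$
By Chebyshev's inequality,
\begin{equation}\label{e:final}
|B_r\cap\{D>\gamma\}|\leq\frac\eta2+\frac{\bar L\,\|b-\bar b\|_{L^1(\Omega_\lambda)}}{\delta\log(1+\gamma/\delta)}+\frac{C(L+\bar L)\|U\|_{L^1(\Omega_\lambda)}}{\log(1+\gamma/\delta)} .
\end{equation}

\medskip

{\sc Step 3. Choice of the parameters.} Insert \eqref{e:Ubound} and \eqref{e:bL1} in the last term of \eqref{e:final}. As $\delta\to0$ we have $\ell(\delta)\to\infty$ and $\ell(\delta)/\log(1+\gamma/\delta)\to1$, so the resulting bound tends to $C(L+\bar L)\kappa\theta$. Choose $\theta$ so that this limit is at most $\eta/4$, and then $\delta$ so that the bound is at most $\eta/2$. This gives \eqref{e:main} with $C_{\gamma,r,\eta}=\bar L/(\delta\log(1+\gamma/\delta))$. The choices of $\lambda$, $\theta$ and $\delta$ involve only the data listed in the statement.
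\end{proof}

\begin{remark}[Second differences]\label{r:zygmund}
Assumption (R2) served only to show that the integral in \eqref{e:UQ} is $o(\ell(\delta))$. The function $\sigma=\sum_j\partial_j\psi^j$ is even and has zero mean, so
$$
Q_\eps u(x)=\frac1{2\eps}\int\sigma(z)\big(u(x+\eps z)+u(x-\eps z)-2u(x)\big)\,dz .
$$
Suppose, instead of (R2), that for every $R$
$$
\int_{\Omega_R}|b(s,x+h)+b(s,x-h)-2b(s,x)|\,dx\,ds=o(|h|)\qquad\text{as }h\to0 .
$$
Then $\|Q_\eps b\|_{L^1(\Omega_R)}$ is bounded on $(0,1]$ and tends to $0$ with $\eps$. The integral in \eqref{e:UQ} is again $o(\ell(\delta))$, and \eqref{e:main} holds with constants that now depend on the rate in $o(|h|)$.
\end{remark}

\begin{remark}[Renormalized flows]\label{r:renorm}
In \cite{BC}, condition (i) is replaced by the following requirements. The map $s\mapsto X(s,\cdot)$ is continuous for local convergence in measure and equals the identity at $s=t$. The functions $\log(1+|X(s,\cdot)|)$ are bounded in $L^1_\loc$. Finally,
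\begin{equation}\label{e:renorm}
\partial_s\,\beta(X)=\nabla\beta(X)\cdot b(s,X)\qquad\text{in }\D'((t,T)\times\R^N)
\end{equation}
for all $\beta\in C^1(\R^N)$ with $(1+|z|)|\nabla\beta(z)|$ bounded; such $\beta$ grow at most logarithmically. Under (R1) and (ii), these properties follow from (i) by the chain rule, \eqref{e:F} and \eqref{e:growth}.

Conversely, assume that they hold. Take $\beta_0(z)=\frac12\log(1+|z|^2)$ and $\beta_i(z)=z_ie^{-\beta_0(z)}$ for $1\leq i\leq N$. The bound \eqref{e:F} uses only (R1) and (ii). Hence the functions
$$
y_i(s,x)=\beta_i(x)+\int_t^s\nabla\beta_i(X(\tau,x))\cdot b(\tau,X(\tau,x))\,d\tau,\qquad0\leq i\leq N,
$$
are absolutely continuous in $s$ for almost every $x$. The difference $\beta_i(X)-y_i$ has zero $s$-derivative by \eqref{e:renorm}, is continuous in $s$ for local convergence in measure, and vanishes at $s=t$. So it vanishes almost everywhere for each $s$. Thus $Y=e^{y_0}(y_1,\dots,y_N)$ satisfies $Y(s,\cdot)=X(s,\cdot)$ almost everywhere for each $s$. Since $e^{\beta_0}(\nabla\beta_i+\beta_i\nabla\beta_0)$ is the $i$-th coordinate vector, we get $\partial_sY=b(s,X)=b(s,Y)$ almost everywhere. Therefore $Y$ is a representative of $X$ satisfying (i).
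\end{remark}

\section{Regular Lagrangian flow: uniqueness, stability, compactness and existence}\label{s:cons}

For completeness we derive the well-posedness of the flow, along the lines of \cite{CDL,BC}. For flows starting at the same time $t$, we write $X_n\to X$ if $\sup_s|X_n(s,\cdot)-X(s,\cdot)|$ tends to $0$ locally in measure.

\begin{theorem}[Uniqueness and stability]\label{t:uniq}
Let $b$ satisfy {\rm(R1)} and {\rm(R2)}. For each starting time $t$, it has at most one regular Lagrangian flow $X$, up to a negligible set of initial points. Suppose that $X$ exists, and let $X_n$ be regular Lagrangian flows of vector fields $b_n$ satisfying {\rm(R1)}, with compression constants $L_n$. If $[b_n]$ and $L_n$ are bounded and $b_n\to b$ in $L^1(\Omega_R)$ for all $R$, then $X_n\to X$, uniformly in $t$.
\end{theorem}

\begin{proof}
Apply \eqref{e:main} with $\bar b=b$, and then with $\bar b=b_n$. The constants do not depend on $n$ or $t$, and $\gamma,r,\eta$ are arbitrary.
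\end{proof}

\begin{theorem}[Compactness]\label{t:comp}
Let $b_n$ satisfy {\rm(R1)} and {\rm(R2)}, with uniform bounds on $[b_n]$ and on $\kappa$, and with a common modulus of equi-integrability. Assume that $b_n\to b$ in $L^1(\Omega_R)$ for all $R$, where $b$ satisfies {\rm(R1)}. If $X_n$ are regular Lagrangian flows of $b_n$ starting at time $t$, with compression constants at most $L$, then $X_n\to X$ for a regular Lagrangian flow $X$ of $b$ with compression constant $L$. The convergence is uniform in $t$.
\end{theorem}

\begin{proof}
By \eqref{e:main}, the maps $x\mapsto X_n(\cdot,x)\in C([t,T];\R^N)$ form a Cauchy sequence for local convergence in measure, uniformly in $t$. Let $X$ be the limit. To show that it is a flow, pass to a subsequence such that $X_n(\cdot,x)\to X(\cdot,x)$ uniformly for almost every $x$. Fatou's lemma gives $\int\varphi(X(s,x))\,dx\leq L\int\varphi\,dx$ for nonnegative $\varphi\in C_c(\R^N)$, which is (ii).

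Fix $r,\lambda>0$, and set $f_n=b_n\ind_{B_\lambda}$ and $f=b\ind_{B_\lambda}$. For $h\in C_c((0,T)\times\R^N;\R^N)$, condition (ii) gives
\begin{multline*}
\int_t^T\!\!\int_{B_r}|f_n(s,X_n)-f(s,X)|\,dx\,ds\\
\leq L\|f_n-h\|_{L^1}+L\|f-h\|_{L^1}+\int_t^T\!\!\int_{B_r}|h(s,X_n)-h(s,X)|\,dx\,ds .
\end{multline*}
Letting $n\to\infty$ and then $h\to f$ in $L^1$, we see that the left-hand side tends to $0$. Along a further subsequence, $f_n(\cdot,X_n(\cdot,x))\to f(\cdot,X(\cdot,x))$ in $L^1(t,T)$ for almost every $x\in B_r$. If moreover $\sup_s|X(s,x)|<\lambda$, then $X_n(\cdot,x)$ stays in $B_\lambda$ for large $n$, and we can pass to the limit in
$$
X_n(s,x)=x+\int_t^sb_n(\tau,X_n(\tau,x))\,d\tau .
$$
Since $r$ and $\lambda$ are arbitrary, (i) follows.
\end{proof}

\begin{theorem}[Existence]\label{t:exist}
Let $b$ satisfy {\rm(R1)} and {\rm(R2)}, and suppose that $\div b\geq\alpha(s)$ in the sense of distributions, with $\alpha\in L^1(0,T)$. Then for each $t\in[0,T)$ there is a regular Lagrangian flow $X(s,t,x)$ of $b$ starting at time $t$, with compression constant $L=\exp\|\alpha\|_{L^1}$. On $\{0\leq t\leq s\leq T\}$, the map $(s,t)\mapsto X(s,t,\cdot)$ is continuous for local convergence in measure, and $\log(1+|X(s,t,\cdot)|)$ is bounded in $L^1_\loc$; here $X(T,T,x)=x$. Moreover, for $t\leq\tau\leq s$,
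\begin{equation}\label{e:semi}
X\big(s,\tau,X(\tau,t,x)\big)=X(s,t,x)\qquad\text{for almost every }x .
\end{equation}
\end{theorem}

\begin{proof}
Let $b_n=\rho_{1/n}*b$, so that $b_n\to b$ in every $L^1(\Omega_R)$. Since $1+|y|\leq2(1+|x|)$ for $|x-y|\leq1$, these vector fields satisfy (R1) with $[b_n]\leq2[b]$. They satisfy (R2) with the same kernels as $b$ and the functions $\rho_{1/n}*g^i_{jk}$. The modulus of equi-integrability is unchanged, because mollification preserves \eqref{e:split}.

For fixed $n$ we have $b_n/(1+|x|)\in L^1((0,T);L^\infty)$, and all space derivatives of $b_n$ belong to $L^1((0,T);L^\infty_\loc)$. Thus $b_n$ has a global classical flow of diffeomorphisms $X_n(s,t,\cdot)$, continuous in $(s,t,x)$. Since $\div b_n\geq\alpha$, Liouville's formula bounds its Jacobian from below by $1/L$ for $s\geq t$. Theorem~\ref{t:comp} now provides $X$. Its continuity follows from the uniformity of the convergence in $(s,t)$, and the logarithmic bound from \eqref{e:F} and \eqref{e:growth}.

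Finally, consider the map equal to $X(s,t,x)$ for $s\leq\tau$ and to $X(s,\tau,X(\tau,t,x))$ for $s>\tau$. It is a regular Lagrangian flow of $b$ starting at time $t$, with compression constant $L^2$. Uniqueness gives \eqref{e:semi}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} L. Ambrosio, \emph{Transport equation and Cauchy problem for $BV$ vector fields}, Invent. Math. 158 (2004), 227--260.

\bibitem{BBJ} F. Ben Belgacem and P.-E. Jabin, \emph{Convergence of numerical approximations to non-linear continuity equations with rough force fields}, arXiv:1611.10271.

\bibitem{BBC} A. Bohun, F. Bouchut and G. Crippa, \emph{Lagrangian flows for vector fields with anisotropic regularity}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 33 (2016), 1409--1429.

\bibitem{BC} F. Bouchut and G. Crippa, \emph{Lagrangian flows for vector fields with gradient given by a singular integral}, J. Hyperbolic Differ. Equ. 10 (2013), 235--282; arXiv:1208.6374.

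\bibitem{BJ} D. Bresch and P.-E. Jabin, \emph{Global existence of weak solutions for compressible Navier--Stokes equations: thermodynamically unstable pressure and anisotropic viscous stress tensor}, Ann. of Math. 188 (2018), 577--684.

\bibitem{BCDJ} E. Bru\'e, M. Colombo, G. De Philippis and C. J. P. Johansson, \emph{Regularity estimates in transport equations via heat flow and quantitative differentiation}, arXiv:2607.13751.

\bibitem{Cal} A. P. Calder\'on, \emph{Intermediate spaces and interpolation, the complex method}, Studia Math. 24 (1964), 113--190.

\bibitem{ChJ} N. Champagnat and P.-E. Jabin, \emph{Strong solutions to stochastic differential equations with rough coefficients}, Ann. Probab. 46 (2018), 1498--1541.

\bibitem{CDL} G. Crippa and C. De Lellis, \emph{Estimates and regularity results for the DiPerna--Lions flow}, J. Reine Angew. Math. 616 (2008), 15--46.

\bibitem{CNSS} G. Crippa, C. Nobili, C. Seis and S. Spirito, \emph{Eulerian and Lagrangian solutions to the continuity and Euler equations with $L^1$ vorticity}, SIAM J. Math. Anal. 49 (2017), 3973--3998.

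\bibitem{DF} G. De Philippis and L. Franchi, \emph{Osgood meets Ambrosio--DiPerna--Lions}, arXiv:2607.28118.

\bibitem{DL} R. J. DiPerna and P.-L. Lions, \emph{Ordinary differential equations, transport theory and Sobolev spaces}, Invent. Math. 98 (1989), 511--547.

\bibitem{J} P.-E. Jabin, \emph{Differential equations with singular fields}, J. Math. Pures Appl. 94 (2010), 597--621; arXiv:1003.5845.

\bibitem{MS} D. Meyer and C. Seis, \emph{Propagation of regularity for transport equations. A Littlewood--Paley approach}, arXiv:2203.10860.

\bibitem{Ng} Q.-H. Nguyen, \emph{Quantitative estimates for regular Lagrangian flows with $BV$ vector fields}, Comm. Pure Appl. Math. 74 (2021), 1129--1192; arXiv:1805.01182.

\bibitem{St} E. M. Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

\bibitem{Z} A. Zygmund, \emph{Smooth functions}, Duke Math. J. 12 (1945), 47--76.

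\end{thebibliography}

\end{document}
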